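\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Double bilinear Hilbert transforms with distinct slopes]{$L^{p}$ estimates for truncated double bilinear Hilbert transforms and pseudo-differential operators with distinct slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
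The double bilinear Hilbert transform of Muscalu, Pipher, Tao and Thiele, truncated to $N$ dyadic scales, has norm of order $N$. We prove that as soon as its two factors have different slopes, the norm drops to $O((\log N)^{C})$ in the local $L^{2}$ range. More generally, for all non-degenerate slopes and every finite set $S$ of scales, we determine the best constant for the corresponding class of bi-parameter multipliers up to a power of $\log(2+\#S)$. A pseudo-differential variant follows.
\end{abstract}
\maketitle {\small {\bf Keywords:} Bilinear and bi-parameter Hilbert transforms; Pseudo-differential operators; $L^{p}$ estimates; Time-frequency analysis; Freiman's theorem.\\

}

\section{Introduction}

\subsection{Background}
Write $e(t):=e^{2\pi it}$. A bounded symbol $m$ on $\R^{2}\times\R^{2}$ defines the bilinear operator
\begin{equation}\label{Tm}
T_{m}(f,g)(x):=\int_{\R^{4}}m(\xi,\eta)\hat{f}(\xi)\hat{g}(\eta)e(x\cdot(\xi+\eta))\,d\xi d\eta .
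\end{equation}
In the bi-parameter theory the pairs $\bar{\xi}_{1}:=(\xi_{1},\eta_{1})$ and $\bar{\xi}_{2}:=(\xi_{2},\eta_{2})$ are dilated independently. One assumes that
\begin{equation}\label{class}
|\partial_{\bar{\xi}_{1}}^{\mu}\partial_{\bar{\xi}_{2}}^{\nu}m(\xi,\eta)|\lesssim \mathrm{dist}(\bar{\xi}_{1},\Gamma_{1})^{-|\mu|}\,\mathrm{dist}(\bar{\xi}_{2},\Gamma_{2})^{-|\nu|}
\end{equation}
up to a high order, and asks for which subspaces $\Gamma_{1},\Gamma_{2}\subseteq\R^{2}$ the operator obeys H\"{o}lder-type estimates. The case of two points was settled by Muscalu, Pipher, Tao and Thiele, and its pseudo-differential variant by Dai and Lu.

\begin{thm}(\cite{MPTT,DL1})
If $\Gamma_{1}=\Gamma_{2}=\{0\}$, then $T_{m}$ is bounded from $L^{p}\times L^{q}$ to $L^{r}$ whenever $1<p,q\leq\infty$ and $\frac1r=\frac1p+\frac1q>0$. The same holds for $x$-dependent symbols in the corresponding inhomogeneous class.
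\end{thm}

In one parameter, the singular point may be replaced by a line $\xi+\alpha\eta=0$ with $\alpha\notin\{0,1\}$. This is the theorem of Lacey and Thiele on the bilinear Hilbert transform \cite{LT1,LT2}, extended to general symbols in \cite{GN,MTT}. In two parameters, the case of one point and one line was raised in \cite{MPTT} and studied in \cite{Si,DL2,BM}. For two lines, the model is the truncated double bilinear Hilbert transform with slopes $\alpha,\beta\notin\{0,1\}$,
\begin{equation}\label{DBHT}
B^{\alpha,\beta}_{\varepsilon,R}(f,g)(x,y):=\iint_{\varepsilon<|s|,|t|<R}f(x+s,y+t)\,g(x+\alpha s,y+\beta t)\,\frac{ds}{s}\frac{dt}{t}.
\end{equation}
Taking absolute values in $s$ and using the one-parameter theorem in $t$ gives the norm bound $O(\log(R/\varepsilon))$. At this point the theory meets a counterexample.

\begin{thm}\label{MPTTex}(\cite{MPTT})
The operators $B^{-1,-1}_{\varepsilon,R}$ satisfy no H\"{o}lder-type estimate uniformly in $\varepsilon$ and $R$.
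\end{thm}

The proof tests the operator on the chirp $e^{ixy}$, which Fefferman \cite{F1} had used to make double Fourier series diverge. Estimates can be restored by changing the problem. Demeter and Thiele \cite{DT} replace $\frac{1}{st}$ by a one-parameter Calder\'{o}n-Zygmund kernel. Dai and Lu \cite{DL2} insert a factor $(1+|\log\mathrm{dist}(\bar\xi_{1},\Gamma_{1})|)^{-1-\epsilon}$ in \eqref{class}, which is summable over the scales of one parameter. To our knowledge, the bound $O(\log(R/\varepsilon))$ for \eqref{DBHT} has not been improved for any pair of non-degenerate slopes.

\subsection{Main results}
We show that the growth behind Theorem \ref{MPTTex} occurs only on the diagonal $\alpha=\beta$. For every other pair of slopes the norm is exponentially smaller. Throughout, $\alpha,\beta\in\R\setminus\{0,1\}$ and the exponents lie in the local $L^{2}$ range
\begin{equation}\label{range}
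2<p_{1},p_{2},p_{3}<\infty,\qquad \frac1{p_{1}}+\frac1{p_{2}}+\frac1{p_{3}}=1,\qquad r:=p_{3}'.
\end{equation}
Operator norms are taken from $L^{p_{1}}(\R^{2})\times L^{p_{2}}(\R^{2})$ to $L^{r}(\R^{2})$. Implicit constants may depend on the slopes and the exponents, while $C_{0}$ is an absolute constant.

\begin{thm}\label{main}
For all sufficiently large $R/\varepsilon$,
\[
\|B^{\alpha,\beta}_{\varepsilon,R}\|\lesssim\Big(\log\log\frac R\varepsilon\Big)^{C_{0}}\quad\text{if }\alpha\neq\beta,\qquad\qquad \|B^{\alpha,\alpha}_{\varepsilon,R}\|\simeq\log\frac R\varepsilon .
\]
\end{thm}

This comes from a theorem on general symbols and arbitrary sets of scales. Put $d_{1}:=|\xi_{1}+\alpha\eta_{1}|$ and $d_{2}:=|\xi_{2}+\beta\eta_{2}|$. A symbol $m$ has \emph{shape} $(j,k)\in\Z^{2}$ if it is supported where $\frac12\leq2^{j}d_{1},2^{k}d_{2}\leq2$ and
\[
|\partial_{\bar{\xi}_{1}}^{\mu}\partial_{\bar{\xi}_{2}}^{\nu}m|\leq2^{j|\mu|+k|\nu|}
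\]
for sufficiently many multi-indices. A symbol satisfying \eqref{class} for the lines $d_{1}=0$ and $d_{2}=0$ is, up to a constant, a sum of one symbol of each shape. Let $\Lambda_{m}(f_{1},f_{2},f_{3}):=\int T_{m}(f_{1},f_{2})f_{3}$. For a finite nonempty set $S\subseteq\Z^{2}$ define
\[
A(S):=\begin{cases}1,&\alpha\neq\beta,\\ \max_{n}\#\{(j,k)\in S:\ j+k=n\},&\alpha=\beta.\end{cases}
\]

\begin{thm}\label{general}
If $m_{jk}$ has shape $(j,k)$ for every $(j,k)\in S$, then
\begin{equation}\label{genest}
\sum_{(j,k)\in S}|\Lambda_{m_{jk}}(f_{1},f_{2},f_{3})|\lesssim A(S)\,\log^{C_{0}}(2+\#S)\prod_{i=1}^{3}\|f_{i}\|_{p_{i}}.
\end{equation}
For every $S$, the best constant in \eqref{genest} is $\gtrsim A(S)$.
\end{thm}

The dichotomy can also be stated without truncations.

\begin{cor}\label{summable}
Let $1<\rho<\infty$. The estimate
\[
\Big(\sum_{j,k\in\Z}|\Lambda_{m_{jk}}(f_{1},f_{2},f_{3})|^{\rho}\Big)^{1/\rho}\lesssim_{\rho}\prod_{i=1}^{3}\|f_{i}\|_{p_{i}}
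\]
holds for all families of symbols $m_{jk}$ of shape $(j,k)$ if and only if $\alpha\neq\beta$.
\end{cor}

For the pseudo-differential variant, let $T_{\sigma}$ be given by \eqref{Tm} with $m$ replaced by a smooth symbol $\sigma(x,\xi,\eta)$ such that
\begin{equation}\label{psclass}
|\partial_{x}^{\gamma}\partial_{\bar{\xi}_{1}}^{\mu}\partial_{\bar{\xi}_{2}}^{\nu}\sigma(x,\xi,\eta)|\leq\frac{(1+d_{1})^{-|\mu|}(1+d_{2})^{-|\nu|}}{(\log\log(100+d_{1}+d_{2}))^{\kappa}}
\end{equation}
for sufficiently many multi-indices.

\begin{thm}\label{pseudo}
If $\alpha\neq\beta$ and $\kappa>C_{0}$, then $\|T_{\sigma}\|\lesssim_{\kappa}1$ for all $\sigma$ satisfying \eqref{psclass}. If $\alpha=\beta$, this estimate fails for every $\kappa$.
\end{thm}

\begin{rem}
We do not prove that $B^{\alpha,\beta}_{\varepsilon,R}$ is uniformly bounded when $\alpha\neq\beta$. We expect that it is; this would follow from the endpoint $\rho=1$ of Corollary \ref{summable}, which our method does not reach. We also do not treat exponents outside \eqref{range}.
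\end{rem}

\subsection{Outline of the proof strategy}
The chirp $e(\theta xy)$ has local frequency $(\theta y,\theta x)$. It resembles a plane wave on every rectangle of area $1/|\theta|$, whatever the eccentricity, and so it violates the Bessel inequalities on which time-frequency analysis rests. Two chirps with rates $\theta_{1},\theta_{2}$ resonate horizontally if $\theta_{1}+\alpha\theta_{2}=0$ and vertically if $\theta_{1}+\beta\theta_{2}=0$. When $\alpha\neq\beta$, nonzero rates cannot do both. A related mechanism is the commutator condition in the theory of multi-parameter singular Radon transforms \cite{SS}.

The main difficulty is to show that chirps are the only obstruction. This is Proposition \ref{chirps}. We record the horizontal frequencies $u$ of a function at height $y$ as a subset of the $(y,u)$-plane. Parts of this set with little additive energy are invisible to wave packets. The rest is covered by generalized arithmetic progressions of small rank, by the theorems of Balog-Szemer\'{e}di-Gowers and Sanders. A progression of rank $d$, at the scales where it is visible, lies close to straight lines with only $O(d)$ exceptions, and a straight line in the $(y,u)$-plane is a chirp.

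From this we deduce that, of any two of the three functions, one obeys a Bessel inequality on a large part of a given family of tiles (Proposition \ref{key}). That is enough to count the tiles.

Tiles, exceptional sets and restricted type interpolation are used as in \cite{LT1,MTT}. Sorting tiles by the size of a counting function goes back to Fefferman \cite{F2}, and our dyadic blocks of scales are those of the Rademacher-Menshov argument. Additive combinatorics was applied to truncated multilinear Hilbert transforms, in a different way, by Tao \cite{Ta}.

Section 2 fixes notation and states the results that we quote. Section 3 reduces everything to \eqref{genest}, and Section 4 reduces \eqref{genest} to Proposition \ref{key}. The decomposition into chirps is proved in Section 5, and Proposition \ref{key} in Section 6.

\section{Notations and preliminaries}

Let $a:=(-\alpha,1,\alpha-1)$ and $b:=(-\beta,1,\beta-1)$. All entries are nonzero, and
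\begin{equation}\label{distinct}
\text{if }\alpha\neq\beta,\text{ the ratios }a_{1}/b_{1},\ a_{2}/b_{2},\ a_{3}/b_{3}\text{ are pairwise distinct.}
\end{equation}
Fix a large integer $c_{0}=c_{0}(\alpha,\beta)$.

\begin{defn}
A \emph{horizontal component} consists of a dyadic interval $I$ and numbers $u_{1},u_{2},u_{3}\in|I|^{-1}\Z$ with sum zero and $2^{c_{0}-2}\leq|I||u_{1}+\alpha u_{2}|\leq2^{c_{0}+2}$. A \emph{vertical component} $(J,v_{1},v_{2},v_{3})$ is defined in the same way with $\beta$. A \emph{tile} $P$ is a pair of components, one of each kind. Its rectangle is $R=R_{P}:=I\times J$, with center $(x_{P},y_{P})$, and its shape is $(\log_{2}|I|,\log_{2}|J|)$. For a finite family of tiles put $\|\cP\|:=\sum_{P\in\cP}|R_{P}|$.
\end{defn}

To a tile we attach the intervals
\begin{align*}
\omega_{i}&:=u_{i}+|I|^{-1}[-3,3],&\Omega_{i}&:=a_{i}^{-1}\big(u_{i}+|I|^{-1}[-4,4]\big),\\
\varpi_{i}&:=v_{i}+|J|^{-1}[-3,3],&\Theta_{i}&:=b_{i}^{-1}\big(v_{i}+|J|^{-1}[-4,4]\big).
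\end{align*}
For $i\neq i'$, the difference $u_{i}/a_{i}-u_{i'}/a_{i'}$ is a fixed nonzero multiple of $u_{1}+\alpha u_{2}$. Hence, for $c_{0}$ large:
\begin{itemize}
\item[(T1)] The intervals $\Omega_{1},\Omega_{2},\Omega_{3}$ have mutual distances at least $1/|I|$, and their union has diameter $\lesssim1/|I|$. The same holds for the $\Theta_{i}$ and $J$.
\item[(T2)] For each $i$, the pair $(I,u_{i})$ determines the horizontal component up to $O(1)$ choices. The same holds vertically.
\end{itemize}
After the discretization we use only these properties and \eqref{distinct}, so the three indices play symmetric roles.

\begin{defn}
For $W\geq1$, a \emph{$W$-window} is a function $\varphi$ with $\mathrm{supp}\,\hat\varphi\subseteq[-3,3]$ and $|\varphi(t)|\leq\exp(-|t/W|^{1/2})$. Given $W$-windows $\varphi_{i},\psi_{i}$ $(i=1,2,3)$, the wave packets of $P$ are
\[
\phi_{P,i}(x,y):=\varphi_{i}\Big(\frac{x-x_{P}}{|I|}\Big)\psi_{i}\Big(\frac{y-y_{P}}{|J|}\Big)e(u_{i}x+v_{i}y).
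\]
\end{defn}

By Bernstein's inequality, windows have derivative $O(1)$. There is an even real function $\varphi_{0}$ with $\hat\varphi_{0}=1$ on $[-2,2]$, $\mathrm{supp}\,\hat\varphi_{0}\subseteq[-3,3]$ and $|\varphi_{0}(t)|\lesssim\exp(-|t|^{1/2})$; see \cite[Section 1.3]{Ho}. Its translates by at most $W$ are a fixed multiple of $W$-windows.

For a finite set $Y\subseteq\R^{2}$, let $\mathcal{E}(Y)$ be the number of solutions of $z_{1}+z_{2}=z_{3}+z_{4}$ in $Y$, and let $sY$ denote the $s$-fold sumset. A \emph{progression of rank $d$} is a set $H=\pi(\Z^{d}\cap\Pi)$, where $\pi:\R^{d}\to\R^{2}$ is linear and $\Pi=\prod_{l\leq d}[-N_{l},N_{l}]$ with positive integers $N_{l}$. Note that $sH=\pi(\Z^{d}\cap s\Pi)$.

\begin{thm}\label{additive}
Let $Y\subseteq\R^{2}$ be finite and nonempty, and let $D\geq2$.
\begin{itemize}
\item[(i)] If $\mathcal{E}(Y)\geq(\#Y)^{3}/D$, there is $Y'\subseteq Y$ with $\#Y'\geq D^{-O(1)}\#Y$ and $\#(Y'+Y')\leq D^{O(1)}\#Y'$.
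\item[(ii)] If $\#(Y+Y)\leq D\,\#Y$, then $\#(sY-tY)\leq D^{s+t}\#Y$ for all integers $s,t\geq1$.
\item[(iii)] If $\#(Y+Y)\leq D\,\#Y$, then $4Y-4Y$ contains a progression $H$ of rank at most $(\log2D)^{O(1)}$ with $\#H\geq\exp(-(\log2D)^{O(1)})\#Y$.
\end{itemize}
\end{thm}

Parts (i) and (ii) are the Balog-Szemer\'{e}di-Gowers theorem and the Pl\"{u}nnecke-Ruzsa inequality \cite{TV}. Part (iii) is due to Sanders \cite[Theorem 1.1]{Sa}; we take the difference set of the progression that he finds in $2Y-2Y$. Here and below, $O(1)$ in an exponent is an absolute constant.

\section{Reduction to the multiplier estimate \eqref{genest}}

Let $\chi$ be an even nonnegative bump function supported in $\frac12\leq|t|\leq2$, with $\sum_{j}\chi(2^{j}t)=1$ for $t\neq0$. Define a Schwartz function $\vartheta$ by $\int\vartheta(s)e(ts)\,ds=\pi i\,\mathrm{sgn}(t)\chi(t)$. Put $\vartheta_{j}(s):=2^{-j}\vartheta(2^{-j}s)$, so that $\sum_{j}\vartheta_{j}(s)=1/s$. If the kernel in \eqref{DBHT} is replaced by $\vartheta_{j}(s)\vartheta_{k}(t)$, we get an operator $T_{jk}$ whose symbol is a fixed multiple of a symbol of shape $(j,k)$.

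\subsection{Lower bounds}
Let $\alpha=\beta$. Following \cite{MPTT}, take $f=e(-\alpha\theta xy)$ and $g=e(\theta xy)$. Then
\[
f(x+s,y+t)g(x+\alpha s,y+\alpha t)=e((1-\alpha)\theta xy)\,e(\theta'st),\qquad\theta':=\alpha(\alpha-1)\theta .
\]
Thus $T_{jk}(f,g)=e((1-\alpha)\theta xy)\Phi(2^{j+k}\theta')$, where
\[
\Phi(w):=\pi i\int\vartheta(t)\,\mathrm{sgn}(wt)\chi(wt)\,dt .
\]
The function $\Phi$ is not identically zero, since $\sum_{l}\Phi(2^{l})=\pi i\int\vartheta(t)\,\mathrm{sgn}(t)\,dt$ is a nonzero multiple of $\int\chi(t)|t|^{-1}dt$. Fix $w_{0}$ with $\Phi(w_{0})\neq0$ and choose $\theta'=2^{-n}w_{0}$. Restrict $f$, $g$ and the third function $e((\alpha-1)\theta xy)$ to a square whose side tends to infinity. After normalization, every form with $j+k=n$ tends to $\Phi(w_{0})$.

This proves the lower bound in Theorem \ref{general} and the negative half of Corollary \ref{summable}. (For $\alpha\neq\beta$ the lower bound follows by dilating one nonzero symbol.) The operators $(\log n)^{-\kappa}\sum_{j+k=-n,\ j,k\leq0}T_{jk}$ satisfy \eqref{psclass} up to a uniform constant and have norm $\gtrsim n(\log n)^{-\kappa}$, which proves the negative half of Theorem \ref{pseudo}. Finally, the choice $\theta'=1/(\varepsilon R)$ gives
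\[
\|B^{\alpha,\alpha}_{\varepsilon,R}\|\geq4\Big|\int_{\varepsilon/R}^{R/\varepsilon}\frac{\sin2\pi w}{w}\Big(\log\frac R\varepsilon-|\log w|\Big)dw\Big|=2\pi\log\frac R\varepsilon+O(1).
\]

\subsection{Upper bounds}
Assume \eqref{genest}. The kernel $s^{-1}\one_{\varepsilon<|s|<R}$ differs from $\sum_{\varepsilon\leq2^{j}\leq R}\vartheta_{j}$ by a function of $L^{1}$ norm $O(1)$. Consider a tensor product of an $L^{1}$ function with such a sum, or with another $L^{1}$ function. The corresponding operator is bounded by the inequalities of Minkowski and H\"{o}lder and the one-parameter theorem \cite{GN,MTT}. The latter says that, in the range \eqref{range}, a Mikhlin function of $\xi+\alpha\eta$ is a bounded bilinear multiplier on $\R$. This gives the bound $O(\log(R/\varepsilon))$ for all slopes, and shows that
\[
\Big\|B^{\alpha,\beta}_{\varepsilon,R}-\sum_{\varepsilon\leq2^{j},2^{k}\leq R}T_{jk}\Big\|\lesssim1 .
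\]
Theorem \ref{main} follows. If $\alpha\neq\beta$ and $\|f_{i}\|_{p_{i}}=1$, then by \eqref{genest} the $n$-th largest of the numbers $|\Lambda_{m_{jk}}(f_{1},f_{2},f_{3})|$ is $O(n^{-1}\log^{C_{0}}(2+n))$. This proves Corollary \ref{summable}.

For Theorem \ref{pseudo}, suppose first that $\sigma=m$ does not depend on $x$. Decompose it by inhomogeneous Littlewood-Paley partitions in $d_{1}$ and $d_{2}$, indexed by $j,k\leq0$. The pieces with $j=0$ are supported in $d_{1}\leq2$. Translating all of them by $5$ in $\xi_{1}$ moves them into $2\leq d_{1}\leq8$ and does not change the norm of their sum. The same applies to $k=0$. So \eqref{genest} applies to each of the four resulting groups of pieces. The pieces with $2^{2^{l}}\leq|j|+|k|<2^{2^{l+1}}$ carry a factor $O(2^{-\kappa l})$, and their sum has norm $O(2^{(C_{0}-\kappa)l})$. Hence $\|T_{m}\|\lesssim1$.

To restore the dependence on $x$ we localize as in \cite{MS,DL1}. On each square $n+[0,1]^{2}$, $n\in\Z^{2}$, a Fourier expansion in $x$ gives $\sigma=\sum_{l\in\Z^{2}}e(l\cdot x/3)m_{n,l}(\xi,\eta)$, where $(1+|l|)^{3}m_{n,l}$ satisfies \eqref{psclass} up to a constant. Write $f=(1+|x-n|^{2})^{2}f_{n}$ and $g=(1+|x-n|^{2})^{2}g_{n}$. We have
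\[
T_{m}(x_{1}f,g)=x_{1}T_{m}(f,g)+(2\pi i)^{-1}T_{\partial_{\xi_{1}}m}(f,g),
\]
and similarly for the other variable and the other function. The class \eqref{psclass} is stable under differentiation. Therefore
\[
\|T_{\sigma}(f,g)\|_{L^{r}(n+[0,1]^{2})}\lesssim\|f_{n}\|_{p_{1}}\|g_{n}\|_{p_{2}}.
\]
Summing the $r$-th powers over $n$ with H\"{o}lder's inequality completes the proof.

\section{Discretization and reduction to a Bessel inequality}

\subsection{The model sums}
For a family $\cP$ of tiles let
\[
\Lambda_{\cP}(f_{1},f_{2},f_{3}):=\sum_{P\in\cP}|R_{P}|^{-2}\prod_{i=1}^{3}|\langle f_{i},\phi_{P,i}\rangle| .
\]

\begin{prop}\label{model}
If $\cP$ is a finite family of tiles with shapes in $S$, and the wave packets are built from $W$-windows, then
\[
\Lambda_{\cP}(f_{1},f_{2},f_{3})\lesssim A(S)\big(W+\log(2+\#S)\big)^{C_{0}}\prod_{i}\|f_{i}\|_{p_{i}} .
\]
\end{prop}

Let us see that this implies \eqref{genest}. Let $m$ have shape $(j,k)$, and put $|I|=2^{j+c_{0}}$, $|J|=2^{k+c_{0}}$. A smooth partition of unity splits $m$ into pieces supported in boxes
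\[
|\xi_{1}-u_{1}|,\ |\eta_{1}-u_{2}|\leq1/|I|,\qquad|\xi_{2}-v_{1}|,\ |\eta_{2}-v_{2}|\leq1/|J|,
\]
where $u_{i},v_{i}$ are the frequencies of a tile. Expand each piece in a Fourier series on the concentric box of three times the size. The coefficient with index $\nu\in\Z^{4}$ is $O((1+|\nu|)^{-C_{0}-5})$. Multiply the series by the rescaled cutoffs $\hat\varphi_{0}$ in both coordinates of each of $\xi$, $\eta$ and $-\xi-\eta$. This recovers the piece and separates the three functions.

Now write the integral over $\R^{2}$ that defines $\Lambda_{m}$ as an average of sums over translates of the lattice $|I|\Z\times|J|\Z$. The $\nu$-th term is bounded by an average of model sums over the tiles of shape $(j+c_{0},k+c_{0})$. Their windows are translates of $\varphi_{0}$ by $O(1+|\nu|)$ and do not depend on $(j,k)$. Summing Proposition \ref{model} over $\nu$ gives \eqref{genest}.

\subsection{Regular families}
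From now on $A:=A(S)$, and $\lambda\geq W$ is an integer that is large in terms of $\alpha$ and $\beta$. Put
\[
N:=2^{\lambda},\qquad K:=2^{\lambda^{C_{1}}},\qquad Q:=K^{10},\qquad L:=400\lambda^{C_{1}},
\]
so that $2^{L}=Q^{40}$. The absolute integer $C_{1}\geq2$ is fixed in Section 5. Since $\lambda$ is large, any fixed power of $L$ is less than $N$, and any fixed power of $N$ is less than $K$. We write $X\lessapprox Y$ for $X\leq\lambda^{O(1)}Y$.

Let $R^{*}=I^{*}\times J^{*}$ be the concentric dilate of $R$ by the factor $L^{3}$, and put
\[
\phi^{*}_{P,i}:=\phi_{P,i}\one_{R^{*}},\qquad\langle g\rangle_{P,i}:=|R|^{-1}\langle g,\phi^{*}_{P,i}\rangle .
\]
A window has $L^{1}$ norm $O(\lambda)$, and its $L^{1}$ norm on $|t|>L^{3}/2$ is at most $2^{-2L}$. Hence
\begin{equation}\label{tail}
\|\phi_{P,i}-\phi^{*}_{P,i}\|_{1}\leq2^{-L}|R| .
\end{equation}
For the same reason, if $g(x,y)=\sum_{u}c(y,u)e(ux)$ on $R^{*}$, then
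\begin{equation}\label{basic}
|\langle g\rangle_{P,i}|\lesssim\frac{\lambda}{|J|}\int_{J^{*}}\sum_{u\in\omega_{i}}|c(y,u)|\,dy+2^{-L}\sup_{y}\sum_{u}|c(y,u)| .
\end{equation}

Two tiles \emph{overlap in the index $i$} if their sets $R^{*}\times\omega_{i}\times\varpi_{i}$ intersect. For such tiles $P,P'$ we write
\[
P\rightarrow_{i}P'\ \text{ if }|I|<|I'|,\qquad\qquad P\uparrow_{i}P'\ \text{ if }|I|=|I'|\text{ and }|J|<|J'| .
\]
A family is \emph{$i$-separated} if it contains no pair $P\uparrow_{i}P'$.

\begin{defn}
A finite family $\cP$ with shapes in $S$ is \emph{regular} if:
\begin{itemize}
\item[(R1)] At most $N$ values of $j$ occur in its shapes $(j,k)$, and they are congruent modulo $L$. The same holds for $k$.
\item[(R2)] Each rectangle carries at most $N$ tiles, and $\|\cP\|\leq N$.
\item[(R3)] Tiles that overlap in some index have the same horizontal component if $|I|=|I'|$, and the same vertical component if $|J|=|J'|$.
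\item[(R4)] There is a translate of the system of dyadic rectangles, called \emph{the grid}, such that each $R^{*}$ lies in a grid rectangle $\hat R=\hat I\times\hat J$ with $|\hat I|=2^{L}|I|$ and $|\hat J|=2^{L}|J|$.
\end{itemize}
\end{defn}

Subfamilies of regular families are regular. If $\#S\leq N$ and $\cP$ satisfies (R2), then $\cP$ has a regular subfamily $\cP'$ with $\|\cP'\|\gtrapprox\|\cP\|$. Indeed, (R1) follows by pigeonholing. By (T2), each component conflicts with $O(L^{3})$ others in the sense of (R3), so a greedy coloring gives (R3). For a random translate of the dyadic rectangles, a given tile violates (R4) with probability at most $2L^{3}2^{-L}$.

In a regular family, $\sum_{P}|\phi_{P,i}|$ and $\sum_{P}\one_{R^{*}}$ are at most $N^{4}$, and therefore
\begin{equation}\label{crude}
\sum_{P\in\cP}|R||\langle g\rangle_{P,i}|\leq N^{4}\min(\|g\|_{1},\|g\|_{2}).
\end{equation}

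\begin{lem}\label{bessel}
If $\cQ$ is regular and no two of its tiles overlap in the index $i$, then
\[
\sum_{P\in\cQ}|R||\langle g\rangle_{P,i}|\lessapprox\|g\|_{2}\|\cQ\|^{1/2}.
\]
\end{lem}

\begin{proof}
We must show that $\|\sum c_{P}\phi^{*}_{P,i}\|_{2}^{2}\lessapprox\|\cQ\|$ when $|c_{P}|\leq1$. The diagonal terms contribute $O(\lambda^{2}\|\cQ\|)$. For $P\neq P'$, either the truncated packets have disjoint supports, or the untruncated packets are orthogonal. By \eqref{tail}, these terms contribute at most $2\cdot2^{-L}N^{4}\|\cQ\|$.
\end{proof}

The relations $\uparrow_{i}$ involve only one parameter and are easy to remove.

\begin{lem}\label{vertical}
A regular family $\cP$ has a subfamily $\cP'$ with $\|\cP'\|\gtrapprox\|\cP\|$ that is $i$-separated for two of the three indices $i$.
\end{lem}

\begin{proof}
Let $w_{i}(P)$ count the tiles $P''\in\cP$ with the same horizontal component as $P$ such that $\hat J''\supseteq\hat J$ and $v_{1}''/b_{1}\in\Theta_{i}(P)$. Put $w:=w_{1}+w_{2}+w_{3}$, so that $1\leq w\leq2^{2L}$. Suppose that $P\uparrow_{i}P'$. The two tiles have the same horizontal component, and $\hat J\subseteq\hat J'$. Since $|J'|\geq2^{L}|J|$, (T1) shows that the three disjoint intervals $\Theta_{1}(P'),\Theta_{2}(P'),\Theta_{3}(P')$ lie in $\Theta_{i}(P)$. Hence $w(P')\leq w_{i}(P)$.

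Every tile has two indices with $w_{i}\leq w/2$. Pigeonhole on this pair of indices and on $\lfloor\log_{2}w\rfloor$.
\end{proof}

The relations $\rightarrow_{i}$ cannot be removed in this way, because of chirps. The following substitute is proved in Sections 5 and 6.

\begin{prop}\label{key}
Let $\cP$ be regular with $\|\cP\|\geq1/N$, and fix two of the three indices. For both of them, assume that $\|f_{i}\|_{2}\leq2$ and $|\langle f_{i}\rangle_{P,i}|\geq\epsilon_{i}\geq1/N$ for all $P\in\cP$. Then for one of the two indices $i$ there is $\cP'\subseteq\cP$ with $\|\cP'\|\geq\frac13\|\cP\|$ such that
\begin{equation}\label{keyest}
\|\cQ\|\lessapprox A\,\epsilon_{i}^{-2}\|f_{i}\|_{2}^{2}\qquad\text{for every $i$-separated }\cQ\subseteq\cP'.
\end{equation}
\end{prop}

\subsection{Proposition \ref{key} implies Proposition \ref{model}}
Linearize the absolute values and use multilinear Marcinkiewicz interpolation \cite[Chapter 3]{Th}. It then suffices to prove Proposition \ref{model}, for all exponents \eqref{range}, when $|f_{i}|\leq\one_{E_{i}}$ and $\|f_{i}\|_{p_{i}}$ is replaced by $|E_{i}|^{1/p_{i}}$. Let $E_{3}$ be the largest set. After a dyadic dilation in $x$, which translates $S$, we have $1\leq|E_{3}|<2$. Choose
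\[
\lambda\simeq W+\log(2+\#S)+\log\frac{4}{|E_{1}||E_{2}|}
\]
so that $N_{0}:=N^{1/100}$ satisfies $\#S\leq N_{0}$ and $|E_{i}|\geq1/N_{0}$.

The strong maximal operator $M$ has norm $O(\lambda^{2})$ on $L^{1+1/\lambda}$. Hence the set
\[
E':=\{z\in E_{3}:\ M\one_{E_{i}}(z)\leq\lambda^{3}|E_{i}|\text{ for }i=1,2\}
\]
has measure at least $\frac12|E_{3}|$. We will show that if $|f_{3}|\leq\one_{E'}$, then
\begin{equation}\label{restricted}
\Lambda_{\cP}(f_{1},f_{2},f_{3})\lessapprox A\,(|E_{1}||E_{2}||E_{3}|)^{1/2}.
\end{equation}
This suffices. Since $p_{1},p_{2}>2$, the powers of $\log(4/|E_{1}||E_{2}|)$ are absorbed when the exponents $\frac12$ are lowered to $1/p_{1}$ and $1/p_{2}$. The contribution of $E_{3}\setminus E'$ is at most $2^{-1/p_{3}}$ times the best restricted bound for $\cP$, which is finite, so it can be absorbed as well.

Schur's test gives $\sum|R|^{-1}|\langle f_{i},\phi_{P,i}\rangle|^{2}\lessapprox1$ over the tiles of one shape. So the tiles with $|\langle f_{i},\phi_{P,i}\rangle|<N_{0}^{-3}|R|$ for some $i$ contribute $\lessapprox N_{0}^{-2}$, and we discard them. The remaining tiles have total area $\lessapprox N_{0}^{7}$. Each rectangle carries $\lessapprox N_{0}^{6}$ of them, by Parseval's identity for the periodization of $f_{1}$ times the windows. Thus (R2) holds.

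By \eqref{tail} we may now use truncated packets. Split the family into $O(\lambda^{3})$ parts on which $\epsilon_{i}\leq|\langle f_{i}\rangle_{P,i}|<2\epsilon_{i}$, where $1/N\leq\epsilon_{i}\lessapprox1$. Call one part $\cP$ again. Each $R^{*}$ meets $E'$, so
\begin{equation}\label{density}
|E_{i}\cap3R^{*}|\lessapprox|E_{i}||R|\qquad(i=1,2,3),
\end{equation}
and in particular $\epsilon_{i}^{2}\lessapprox|E_{i}|$. Our goal \eqref{restricted} becomes
\begin{equation}\label{count}
\|\cP\|^{2}\lessapprox A^{2}\prod_{i=1}^{3}\epsilon_{i}^{-2}|E_{i}| .
\end{equation}

We may assume $\|\cP\|\geq1$, and we may pass to subfamilies of proportion $\lambda^{-O(1)}$. Make $\cP$ regular and apply Lemma \ref{vertical}. Then apply Proposition \ref{key} twice, the second time to the two indices not selected the first time. Now $\cP$ is separated for two indices, and \eqref{keyest} holds in $\cP$ for two indices. These two pairs share an index. Relabel so that \eqref{keyest} holds for $i=2,3$ and $\cP$ is $3$-separated. Then
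\begin{equation}\label{count3}
\|\cP\|\lessapprox A\epsilon_{3}^{-2}|E_{3}| .
\end{equation}
If $\cP$ is $2$-separated, the same bound holds with the index $2$, and \eqref{count} follows from $\epsilon_{1}^{2}\lessapprox|E_{1}|$.

Otherwise $\cP$ is $1$-separated. Select a maximal $2$-separated family $\cQ\subseteq\cP$ greedily, in order of decreasing $|J|$. Attach each $P\in\cP$ to a tile $P'\in\cQ$ with $P=P'$ or $P\uparrow_{2}P'$. The tiles attached to $P'$ share a horizontal component, so no two of them overlap in the index $1$. They also satisfy $R^{*}\subseteq3R_{P'}^{*}$. By Lemma \ref{bessel} for $f_{1}\one_{3R_{P'}^{*}}$ and \eqref{density}, their total area is $\lessapprox\epsilon_{1}^{-2}|E_{1}||R_{P'}|$. Summing over $P'$ with \eqref{keyest}, we get
\[
\|\cP\|\lessapprox A\epsilon_{1}^{-2}\epsilon_{2}^{-2}|E_{1}||E_{2}| .
\]
The product of this bound and \eqref{count3} is \eqref{count}.

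\section{Decomposition into chirps}

Fix a regular family $\cP$ and an index $i$, which we omit from $\langle g\rangle_{P,i}$ and $\phi^{*}_{P,i}$. Extend the scales of $\cP$ to lists $j_{0}<\dots<j_{N-1}$ and $k_{0}<\dots<k_{N-1}$ with gaps at least $L$. A tile of shape $(j_{m},k_{n})$ has \emph{level} $(m,n)=(m_{P},n_{P})$.

A \emph{block} is a dyadic subinterval of $\{0,\dots,N-1\}$. A \emph{class} is a product $\gamma=\sM\times\sN$ of two blocks. It is \emph{thick} if both blocks have at least two elements. Each level lies in $(\lambda+1)^{2}$ classes.

\begin{defn}
A \emph{chirp} of type $i$ and thick class $\sM\times\sN$ consists of the following data: a grid rectangle $U\times V$, called its box, with $|U|=2^{j_{\max\sM}+L}$ and $|V|=2^{k_{\max\sN}+L}$; an affine function $\ell:\R\to\R$; and a finite sum
\[
g_{\ell}(x,y)=\one_{U\times V}(x,y)\sum_{u}c(y,u)e(ux)
\]
such that $\sum_{u}|c(y,u)|\leq K$, and $|u-a_{i}\ell(y)|\leq K/|U|$ whenever $c(y,u)\neq0$. We denote the chirp by $\ell$, and call $\sN$ its vertical block.
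\end{defn}

\begin{prop}\label{chirps}
Let $\|f\|_{2}\leq2$. There are functions $g_{\gamma}$, one for each class, such that:
\begin{itemize}
\item[(a)] $\sum_{\gamma}\|g_{\gamma}\|_{2}^{2}\lessapprox\|f\|_{2}^{2}$;
\item[(b)] $\sum_{P\in\cP}|R|\,\big|\langle f\rangle_{P}-\sum_{\gamma\ni(m_{P},n_{P})}\langle g_{\gamma}\rangle_{P}\big|\leq N^{-10}$;
\item[(c)] for thick $\gamma$, the function $g_{\gamma}$ is a finite sum of functions $g_{\ell}$ of chirps of type $i$ and class $\gamma$. The boxes of all the chirps, of all classes and counted with multiplicity, cover no point more than $K$ times and have total area at most $K$.
\end{itemize}
\end{prop}

Call a sequence $(z_{P})$ \emph{negligible} if $\sum|R||z_{P}|\leq N^{-40}$. The proof discards $O(N^{2})$ negligible sequences, which is consistent with (b).

\subsection{Blocks of horizontal scales}
Let $\tau:=N^{-100}$. Define positive operators of finite rank on $L^{2}(\R^{2})$ by
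\[
S_{m}g:=\sum_{m_{P}\geq m}\langle g\rangle_{P}\,\phi^{*}_{P},\qquad X_{m}:=S_{m}(S_{m}+\tau)^{-1}=1-\tau(S_{m}+\tau)^{-1}.
\]
Inversion reverses the order of positive operators, so $1\geq X_{0}\geq\dots\geq X_{N}=0$. Since $s\tau^{2}/(s+\tau)^{2}\leq\tau/4$, the function $r_{m}:=f-X_{m}f$ satisfies
\begin{equation}\label{residual}
\sum_{m_{P}\geq m}|R||\langle r_{m}\rangle_{P}|^{2}=\langle S_{m}r_{m},r_{m}\rangle\leq\tau .
\end{equation}
So for the tiles with $m_{P}=m$ we may replace $f$ by $X_{m}f$, with a negligible error.

For a block $B=[m,m')$ let $f_{B}:=(X_{m}-X_{m'})f$. Then $\|f_{B}\|_{2}^{2}\leq\langle f_{B},f\rangle$, which telescopes over the blocks of one length. Hence
\begin{equation}\label{blocksum}
\sum_{B}\|f_{B}\|_{2}^{2}\leq(\lambda+1)\|f\|_{2}^{2}.
\end{equation}
Call $B$ a left block if it is the left half of a block, and then let $B^{+}$ be the right half. We have
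\begin{equation}\label{RM}
X_{m}f=f_{\{m\}}+\sum_{\text{left blocks }B\ni m}f_{B^{+}} .
\end{equation}
We assign $f_{\{m\}}$ to the class $\{m\}\times[0,N)$, which is not thick.

In the next three subsections we fix a left block $B$, put $g:=f_{B^{+}}$, and consider the coefficients $\langle g\rangle_{P}$ with $m_{P}\in B$.

\subsection{The graph of horizontal frequencies}
Since $X_{m}f=\tau^{-1}S_{m}r_{m}$, the estimate \eqref{residual} gives
\[
g=\sum_{m_{P}>\max B}c_{P}\phi^{*}_{P},\qquad\sum|R||c_{P}|^{2}\leq4N^{100}.
\]
Let $I_{0}$ range over the horizontal grid intervals of length $2^{j_{\max B}+L}$. For $x\in I_{0}$ expand
\[
g(x,y)=\sum_{u\in|I_{0}|^{-1}\Z}c(I_{0},y,u)e(ux).
\]
Each packet in $g$ has $|I|\geq|I_{0}|$, so its envelope has variation $O(1)$ on $I_{0}$. Its Fourier coefficients on $I_{0}$ therefore have $\ell^{3/2}$ norm $O(1)$. At most $N^{4}$ of these packets meet $I_{0}\times\{y\}$. Consequently
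\begin{equation}\label{threehalves}
\sum_{I_{0}}|I_{0}|\int\sum_{u}|c|^{3/2}dy\lesssim N^{2}L^{6}\sum|R||c_{P}|^{3/2}\leq N^{103}.
\end{equation}

We make three changes to $g$. Each is negligible by \eqref{crude}, and none increases $\|g\|_{2}$.
\begin{enumerate}
\item Average $g$ in $y$ over the grid intervals of length $\delta$, where $\delta\leq2^{k_{0}-L}$ is so small that the change has $L^{2}$ norm at most $N^{-50}$. This preserves \eqref{threehalves}.
\item Delete the fibers $I_{0}\times\{y\}$ with $\sum_{u}|c|^{2}>N^{100}$. The deleted function has $L^{1}$ norm at most $4N^{-50}$.
\item Delete the terms with $|c|<N^{-400}$. By \eqref{threehalves}, the deleted function has $L^{2}$ norm at most $N^{-48}$.
\end{enumerate}
Represent each grid interval of length $\delta$ by its left endpoint. For each $I_{0}$, the pairs $(y,u)$ with $c\neq0$ now form a finite set $G(I_{0})\subseteq\R^{2}$. Its \emph{fibers}, that is, its subsets with fixed $y$, have at most $N^{900}$ points. Moreover
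\begin{equation}\label{graph}
|c|\leq N^{50},\qquad\sum_{u}|c|\leq N^{500},\qquad\sum_{I_{0}}|I_{0}|\,\delta\,\#G(I_{0})\leq4N^{800}.
\end{equation}
For $Y\subseteq G(I_{0})$ let $g_{Y}$ be the corresponding part of $g$, supported in $I_{0}\times\R$. Disjoint sets give orthogonal functions. By (R4), if $m_{P}\in B$, then $I^{*}$ lies in a single $I_{0}$.

\subsection{Extraction of progressions}
Fix $I_{0}$. Let $J_{0}$ be a vertical grid interval of length $2^{k_{n}}$, put $Z:=|J_{0}|/\delta$, and let $Y_{0}\subseteq G(I_{0})$ lie over $J_{0}$. Suppose that
\begin{equation}\label{energy}
\mathcal{E}(Y_{0})>N^{-2000}Z^{2}\,\#Y_{0}.
\end{equation}
Then $N^{-1000}Z\leq\#Y_{0}\leq N^{900}Z$ and $\mathcal{E}(Y_{0})\geq N^{-O(1)}(\#Y_{0})^{3}$. Theorem \ref{additive} gives $Y'\subseteq Y_{0}$ with $\#Y'\geq N^{-O(1)}Z$ and $\#(Y'+Y')\leq N^{O(1)}\#Y'$. It also gives a progression $H\subseteq4Y'-4Y'$ of rank $d\leq\lambda^{O(1)}$ with $\#H\geq\exp(-\lambda^{O(1)})Z$.

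Some translate of $H$ meets $Y'$ in a set $Y$ of at least $\#Y'\,\#H/\#(Y'-H)$ points. By Theorem \ref{additive}(ii), $\#(Y'+(d+4)H)\leq N^{O(d)}\#Y'$. The left side is at least the size of any fiber of $(d+4)H$ times the number of first coordinates of $Y'$, and that number is at least $N^{-900}\#Y'$. So there is $K_{0}=\exp(\lambda^{O(1)})$, independent of $C_{1}$, such that
\begin{equation}\label{piece}
\delta\,\#Y\geq|J_{0}|/K_{0},\qquad\text{the fibers of }(d+4)H\text{ have at most }K_{0}\text{ points.}
\end{equation}
We call $Y$ a \emph{piece}, with base $J_{0}$ and height $n$.

Run through $n=N-1,\dots,0$. Over each grid interval of length $2^{k_{n}}$, remove pieces from what is left of $G(I_{0})$ until \eqref{energy} fails. At most $N^{900}K_{0}$ pieces have a given base. After enlarging $K_{0}$, we may assume that $K_{0}\geq N^{1000}$ and that each point lies in the bases of at most $K_{0}$ pieces of $G(I_{0})$. We now fix $C_{1}$ so that $K\geq K_{0}^{10}$.

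Let $g_{n}$ be the part of $g$ that is left after step $n$, for all $I_{0}$ together. We claim that its coefficients on the tiles with $m_{P}\in B$ and $n_{P}=n$ are negligible. Let $Y_{0}$ be the set left over $J_{0}$, where $|J_{0}|=2^{k_{n}}$. For $x\in I_{0}$ put
\[
\Psi_{J_{0}}(x):=\sup_{v}\Big|\frac1{|J_{0}|}\int_{J_{0}}g_{n}(x,y)e(-vy)\,dy\Big|\leq\frac1Z\sup_{v}\Big|\sum_{(y,u)\in Y_{0}}c(I_{0},y,u)\,e(ux-vy)\Big| .
\]
The square of the last sum is a trigonometric polynomial in $v$ with at most $2Z$ terms. So the fourth power of the supremum is at most $2Z$ times the mean of the fourth power. Averaging also in $x$, we find
\[
\frac1{|I_{0}|}\int_{I_{0}}\Psi_{J_{0}}^{4}\leq2N^{200}Z^{-3}\mathcal{E}(Y_{0})\leq2N^{-1800}\,\frac{\delta\,\#Y_{0}}{|J_{0}|}.
\]
Expand the vertical window in a Fourier integral, using $\|\hat\psi_{i}\|_{1}\lesssim\lambda$. This gives
\[
|\langle g_{n}\rangle_{P}|\lesssim\lambda\sum_{J_{0}\cap J^{*}\neq\emptyset}\frac1{|I|}\int_{I^{*}}\Psi_{J_{0}}+2^{-L}N^{500}.
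\]
By (R1), (R2) and \eqref{graph}, it follows that $\sum|R||\langle g_{n}\rangle_{P}|^{4}\leq N^{-900}$ over these tiles. H\"{o}lder's inequality proves the claim.

Thus for a tile of level $(m,n)$ we need only keep the pieces of height at least $n$.

\subsection{From progressions to lines}
Fix a piece $Y$ with base $J_{0}$, height $n_{0}$ and progression $H=\pi(\Z^{d}\cap\Pi)$. Note that $Y-Y\subseteq2H$. Put
\[
\cB_{mn}:=\{(y,u):\ |y|\leq2^{k_{n}},\ |u|\leq6\cdot2^{-j_{m}}\}.
\]
Call $(m,n)\in B\times[0,n_{0}]$ \emph{dense} if $\delta\,\#(2H\cap\cB_{mn})\geq K_{0}^{-2}2^{k_{n}}$.

Suppose that $P$ has a level $(m,n)\in B\times[0,n_{0}]$ that is not dense. Over any interval of length $|J|$, the set $Y$ has fewer than $K_{0}^{-2}|J|/\delta$ points with $u\in\omega_{i}$. By \eqref{basic}, $|\langle g_{Y}\rangle_{P}|\leq N^{51}K_{0}^{-2}$. Only $O(L^{3}K_{0})$ pieces of height at least $n$ can contribute to $P$. So any selection of these terms has a negligible sum.

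Let $\nu(m)$ be the largest $n$ for which $(m,n)$ is dense. It is defined on an initial segment of $B$ and is nonincreasing. Hence the boxes $\cB_{m,\nu(m)}$ decrease with $m$, and so do the subspaces
\[
\mathcal{V}_{m}:=\mathrm{span}\{z\in\Z^{d}\cap2\Pi:\ \pi(z)\in\cB_{m,\nu(m)}\}\subseteq\R^{d}.
\]
The domain of $\nu$ therefore splits into at most $d+1$ intervals, which we call \emph{runs}, on which $\mathcal{V}_{m}$ is constant.

\begin{lem}\label{lines}
Let $[m_{1},m_{2}]$ be a run, and let $J_{1}\subseteq J_{0}$ be a grid interval of length $2^{k_{\nu(m_{1})}}$. There are $O(K_{0}^{3})$ affine functions such that, for $y\in J_{1}$, each frequency of $g_{Y}(\cdot,y)$ is within $K_{0}^{4}2^{-j_{m_{2}}}$ of the value of one of them at $y$.
\end{lem}

\begin{proof}
Let $\mathcal{V}$ be the subspace of the run. The set $\mathcal{C}:=\pi(\mathcal{V}\cap2\Pi)$ is compact, convex and symmetric. It contains $2H\cap\cB_{m,\nu(m)}$ for every $m$ in the run. Let $h\geq0$ be maximal with $(0,h)\in\mathcal{C}$. The upper boundary of $\mathcal{C}$ is the graph of a concave function of $y$. A supporting line at $y=0$, together with symmetry, gives $\theta\in\R$ such that
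\begin{equation}\label{strip}
|u-\theta y|\leq h\qquad\text{for all }(y,u)\in\mathcal{C}.
\end{equation}

We bound $h$ by using the end of the run. Write $j:=j_{m_{2}}$, $k:=k_{\nu(m_{2})}$ and $\cB:=\cB_{m_{2},\nu(m_{2})}$. Choose a basis of $\mathcal{V}$ from the vectors $z\in\Z^{d}\cap2\Pi$ with $\pi(z)\in\cB$. For $0\leq t\leq h$, take a preimage of $(0,t)$ in $\mathcal{V}\cap2\Pi$, and round its coordinates in this basis to the nearest integers. The image of the rounded vector is a point
\[
z_{t}\in(d+2)H\cap\big((0,t)+d\cB\big).
\]
The set $z_{t}+(2H\cap\cB)$ lies in $(d+4)H$ and in $(0,t)+(d+1)\cB$. It has at least $K_{0}^{-2}2^{k}/\delta$ points. By spacing the values of $t$, we obtain $\gtrsim h2^{j}/d$ disjoint sets of this kind. By \eqref{piece}, the set $(d+4)H$ has only $O(dK_{0}2^{k}/\delta)$ points with $|y|\leq(d+1)2^{k}$. Hence
\[
h\lesssim d^{2}K_{0}^{3}2^{-j}.
\]
Since $\delta\leq2^{k-L}$, the set $2H\cap\cB$ has more than $K_{0}$ points, so one of them has $|y|\geq\delta$. Then \eqref{strip} gives $|\theta|\delta\leq h+6\cdot2^{-j}$.

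Now we use the beginning of the run. Put $H_{1}:=2H\cap\cB_{m_{1},\nu(m_{1})}$. Cut the $u$-axis into intervals $\omega$ of length $6\cdot2^{-j_{m_{1}}}$. If $Y\cap(J_{1}\times\omega)$ is nonempty, pick a point $z_{\omega}$ in it. All its points lie in $z_{\omega}+H_{1}$, hence by \eqref{strip} within vertical distance $h$ of the line of slope $\theta$ through $z_{\omega}$. Letting $y$ vary in an interval of length $\delta$ adds at most $|\theta|\delta$ to this distance.

Finally, the sets $z_{\omega}+H_{1}$ have bounded overlap, and each has at least $K_{0}^{-2}|J_{1}|/\delta$ points. They lie over $3J_{1}$ in a single translate of $3H$. By \eqref{piece}, there are $O(K_{0}^{3})$ of them.
\end{proof}

\subsection{Proof of Proposition \ref{chirps}}
Let $[m_{1},m_{2}]$ be a run of a piece $Y$. Partition $[m_{1},m_{2}]$ into $\{m_{2}\}$ and $O(\lambda)$ further blocks. Partition $[0,\nu(m_{1})]$ into $\{\nu(m_{1})\}$ and $O(\lambda)$ further blocks. Assign $g_{Y}$ to every product of a block of the first partition with a block of the second.

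The classes assigned to $Y$ are disjoint, and there are $\lessapprox1$ of them. They lie in $B\times[0,n_{0}]$ and cover all dense levels. Let $g_{\gamma}$ be the sum of all the functions assigned to $\gamma$, over all $B$, $I_{0}$ and $Y$, including $f_{\{m\}}$ where applicable. Then (b) follows from \eqref{RM} and the estimates above.

For a fixed $B$ the functions $g_{Y}$ are orthogonal, and a class receives contributions from at most $\lambda$ blocks $B$. So (a) follows from \eqref{blocksum}.

If a class $\sM\times\sN$ obtained from a run is thick, then $\max\sM<m_{2}$ and $\max\sN<\nu(m_{1})$. Its boxes therefore satisfy $|U|\leq2^{j_{m_{2}}}$ and $|V|\leq2^{k_{\nu(m_{1})}}$. By Lemma \ref{lines} and \eqref{graph}, on each such box inside $I_{0}\times J_{0}$ the function $g_{Y}$ is a sum of $O(K_{0}^{3})$ chirps. There are fewer than $N$ left blocks. For each of them, the rectangles $I_{0}\times J_{0}$ of the pieces have overlap at most $K_{0}$, and total area at most $4N^{800}K_{0}$ by \eqref{graph} and \eqref{piece}. Since $K\geq K_{0}^{10}$, this proves (c). \qed

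\section{Proof of Theorem \ref{general}}

\subsection{Strategy of the proof}
It remains to prove Proposition \ref{key}. By symmetry, let the two indices be $1$ and $2$. Apply Proposition \ref{chirps} to $f_{i}$ with the index $i$, for $i=1,2$. This gives functions $g^{i}_{\gamma}$ and a collection of chirps of both types. By (c),
\begin{equation}\label{pairs}
\sum_{\ell,\tilde\ell}|\mathrm{box}(\ell)\cap\mathrm{box}(\tilde\ell)|\leq4K^{2}.
\end{equation}
We first discard two small families of tiles: those near which two lines cross, and those on which two chirps resonate. Then we assign each remaining tile to one of the two indices.

We need some terminology. Let $P$ be a tile and $\ell$ a chirp of either type.
\begin{itemize}
\item The chirp \emph{lies over} $P$ if its box contains $\hat R$ and its vertical block contains $n_{P}$. Its \emph{tilt} is $s_{P}(\ell):=|R|\,\ell'$, where $\ell'$ is the slope of $\ell$.
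\item It \emph{enters} $\Omega_{i}(P)$ if it lies over $P$ and $\ell(y)\in\Omega_{i}(P)$ for some $y\in J^{*}$.
\item It \emph{meets} $P$ if it enters $\Omega_{1}(P)$ or $\Omega_{2}(P)$, and $|s_{P}(\ell)|\leq Q$.
\item A chirp of type $i$ is \emph{active} on $P$ if its class contains the level of $P$ and $|\langle g_{\ell}\rangle_{P,i}|\geq K^{-2}$.
\end{itemize}
If $\ell$ meets $P$, then (T1) gives
\begin{equation}\label{near}
|\ell(y)-z|\leq Q^{2}/|I|\qquad\text{for all }y\in J^{*}\text{ and }z\in\Omega_{1}\cup\Omega_{2}.
\end{equation}
An active chirp meets $P$. Indeed, its box intersects $\hat R$, and hence contains it. By \eqref{basic}, the set of $y\in J^{*}$ with $\ell(y)\in\Omega_{i}$ has measure $\gtrsim|J|/(\lambda K^{3})$. This forces $|s_{P}(\ell)|\lesssim\lambda K^{3}$.

A tile is \emph{tilted} if it is met by a chirp with $|s_{P}(\ell)|\geq1/Q$. Otherwise it is \emph{flat}.

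\subsection{Estimates of the crossing tiles}
Call $P$ \emph{crossing} if there are chirps $\ell,\tilde\ell$ lying over $P$ and a point $y\in J^{*}$ with
\[
|\ell(y)-\tilde\ell(y)|\leq Q^{2}/|I|,\qquad|s_{P}(\ell)-s_{P}(\tilde\ell)|\geq Q^{-2}.
\]
Fix the two chirps and the shape of $P$. Then $y_{P}$ is within $2Q^{4}|J|$ of the zero of $\ell-\tilde\ell$. The intersection of the two boxes has height at least $2^{L}|J|$, so the rectangles in question fill a fraction $O(Q^{4}2^{-L})$ of it. By (R1), (R2) and \eqref{pairs}, the crossing tiles have total area $O(N^{3}K^{2}Q^{4}2^{-L})\leq N^{-10}$. We discard them.

For each remaining tile, \eqref{near} has the following consequence:
\begin{equation}\label{parallel}
\text{if $\ell_{0}$ meets $P$ and $\ell$ enters $\Omega_{1}(P)$ or $\Omega_{2}(P)$, then }|s_{P}(\ell)-s_{P}(\ell_{0})|<Q^{-2}.
\end{equation}

\subsection{Estimates of the resonant tiles}
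Call a remaining tile \emph{resonant} if it is tilted and chirps of both types are active on it. The next lemma is the only place where the slopes need to be distinct.

\begin{lem}\label{resonant}
If $\alpha\neq\beta$, the resonant tiles have total area at most $N^{-10}$.
\end{lem}

\begin{proof}
Fix chirps $\ell_{1},\ell_{2}$ of types $1,2$, a shape, an interval $J$, and a horizontal grid interval $X$ of length $2^{L/2}|I|$. Consider the resonant tiles with this shape and this $J$, with $x_{P}\in X$, on which $\ell_{1}$ and $\ell_{2}$ are active. If there are any, $X\times J$ lies in both boxes. By \eqref{near} and (T2), the triple $(u_{1},u_{2},u_{3})$ takes $O(Q^{2})$ values. Fix it as well.

Let $x_{0}$ be the center of $X$. In $g_{\ell_{i}}$, freeze the factors $e((u-a_{i}\ell_{i}(y))x)$ at $x=x_{0}$. Since $|X|/|U|\leq2^{-L/2}$, on $R^{*}$ we have
\[
g_{\ell_{i}}(x,y)=h_{i}(y)\,e(a_{i}\ell_{i}(y)x)+O(K^{2}2^{-L/2}),\qquad|h_{i}|\leq K.
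\]
Substitute $x=x_{P}+|I|t$ in the integral that defines $\langle g_{\ell_{i}}\rangle_{P,i}$. We obtain
\[
|\hat F_{i}(v_{i}-a_{i}\ell_{i}'x_{P})|\geq\tfrac12K^{-2}|J|,
\]
where
\[
F_{i}(y):=\one_{J^{*}}(y)\,h_{i}(y)\,\overline{\psi_{i}\Big(\frac{y-y_{P}}{|J|}\Big)}\int_{|t|\leq L^{3}/2}\overline{\varphi_{i}(t)}\,e\big(|I|(a_{i}\ell_{i}(y)-u_{i})t\big)\,dt .
\]
The function $F_{i}$ is $O(\lambda K)$ and is the same for all the tiles under consideration. By the large sieve inequality, $\sum_{\zeta}|\hat F_{i}(\zeta)|^{2}\lesssim|J^{*}|\|F_{i}\|_{2}^{2}$ over any $1/|J|$-separated set. Hence $v_{i}-a_{i}\ell_{i}'x_{P}$ lies in a fixed union of at most $Q$ intervals of length $1/|J|$.

By (T1), $v_{1}/b_{1}-v_{2}/b_{2}=O(1/|J|)$. It follows that
\[
\Big(\frac{a_{1}}{b_{1}}s_{P}(\ell_{1})-\frac{a_{2}}{b_{2}}s_{P}(\ell_{2})\Big)\frac{x_{P}}{|I|}
\]
lies in a fixed union of $Q^{2}$ intervals of length $O(1)$. Since $P$ is tilted, \eqref{parallel} shows that the two tilts have modulus at least $1/(2Q)$ and differ by less than $Q^{-2}$. By \eqref{distinct}, the constant in parentheses has modulus $\gtrsim1/Q$. So $x_{P}$ takes $O(Q^{3})$ values.

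Altogether, the rectangles fill a fraction $O(Q^{5}2^{-L/2})$ of $X\times J$. Summing with \eqref{pairs}, we bound the total area by $O(N^{3}K^{2}Q^{5}2^{-L/2})\leq N^{-10}$.
\end{proof}

If $\alpha\neq\beta$, we discard the resonant tiles. In all cases we also discard the tiles for which the difference in Proposition \ref{chirps}(b) exceeds $\epsilon_{i}/4$ for $i=1$ or $i=2$. The total area discarded is $O(N^{-9})$.

\subsection{Splitting of the remaining tiles}
If some chirp meets $P$, let $\sN(P)$ be the largest vertical block of such a chirp; these blocks are nested because they all contain $n_{P}$. If no chirp meets $P$, put $\sN(P):=\{n_{P}\}$. Since chirps have thick classes, the second case is exactly the case $\#\sN(P)=1$.

For a flat tile and $i=1,2$, define a weight $w_{i}(P)$ as follows.
\begin{itemize}
\item If $\#\sN(P)>1$, it is the number of chirps with vertical block $\sN(P)$ that meet $P$ and enter $\Omega_{i}(P)$.
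\item If $\#\sN(P)=1$, it is the number of tiles $P''\in\cP$ with $\hat J''=\hat J$, $\hat I''\supseteq\hat I$ and $u_{1}''/a_{1}\in\Omega_{i}(P)$.
\end{itemize}
By (T1) and flatness, nothing is counted for both indices. The sum $w:=w_{1}+w_{2}$ satisfies $1\leq w\leq2^{3L}$.

Assign each flat tile to an index $i$ with $w_{i}\leq w/2$. If $\alpha\neq\beta$, assign each tilted tile to an index $i$ such that no chirp of type $i$ is active on it. If $\alpha=\beta$, assign all tilted tiles to the index $1$. Let $\cP_{i}$ be the family assigned to $i$. One of $\cP_{1},\cP_{2}$ has area at least $\frac13\|\cP\|$, and we prove \eqref{keyest} for both.

\begin{lem}\label{chain}
Let $P,P'\in\cP_{i}$ satisfy $P\rightarrow_{i}P'$ and $\sN(P)=\sN(P')$. If both tiles are flat, then $w(P')\leq\frac12w(P)$. If both are tilted, then $|R_{P}|=|R_{P'}|$.
\end{lem}

\begin{proof}
We have $|I'|\geq2^{L}|I|$ and $\hat I\subseteq\hat I'$. The interval $\Omega_{i}(P')$ intersects $a_{i}^{-1}\omega_{i}(P)$. So $\Omega_{i}(P)$ contains every point within $Q^{2}/|I'|$ of $\Omega_{1}(P')\cup\Omega_{2}(P')$.

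If $\#\sN(P)=1$, then both tiles are flat and $\hat J=\hat J'$. Every tile counted by $w(P')$ is then counted by $w_{i}(P)$, and $w_{i}(P)\leq\frac12w(P)$.

Otherwise, let $\ell$ be any chirp with vertical block $\sN(P)$ that meets $P'$. Pick $y\in J^{*}\cap J'^{*}$. The vertical side of the box of $\ell$ contains $y$ and is at least as long as $\hat J$, so $\ell$ lies over $P$. By \eqref{near} for $P'$, we have $\ell(y)\in\Omega_{i}(P)$. Thus $\ell$ enters $\Omega_{i}(P)$. Some chirp meets $P$, so \eqref{parallel} applies.

If both tiles are flat, we get $|s_{P}(\ell)|\leq2/Q$. So $\ell$ meets $P$ and is counted by $w_{i}(P)$. Again $w(P')\leq w_{i}(P)\leq\frac12w(P)$.

If both are tilted, then $|s_{P}(\ell)|$ and $|s_{P'}(\ell)|$ lie in $[1/(2Q),2Q]$. So the two areas differ by a factor of at most $4Q^{2}$. By (R1) their ratio is an integer power of $2^{L}$, and hence equals $1$.
\end{proof}

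\subsection{Conclusions}
Let $\cQ\subseteq\cP_{i}$ be $i$-separated. For a class $\gamma=\sM\times\sN$, let $\cQ_{\gamma}$ consist of the tiles of $\cQ$ with level in $\gamma$. If $\gamma$ is thick, keep only those on which some chirp of type $i$ and class $\gamma$ is active. The inactive chirps contribute at most $K\cdot K^{-2}\leq\epsilon_{i}/4$ to a tile. Therefore
\begin{equation}\label{lower}
\frac{\epsilon_{i}}{2}\leq\sum_{\gamma:\ P\in\cQ_{\gamma}}|\langle g^{i}_{\gamma}\rangle_{P,i}|\qquad\text{for all }P\in\cQ .
\end{equation}

We claim that each $\cQ_{\gamma}$ splits into $\lessapprox A$ families with no pair $P\rightarrow_{i}P'$. This is trivial if $\#\sM=1$. Otherwise, either $\#\sN=1$, or $\gamma$ is thick and every tile of $\cQ_{\gamma}$ is met by a chirp with vertical block $\sN$. In both cases $\sN(P)\supseteq\sN$ on $\cQ_{\gamma}$. So $\sN(P)$ takes at most $\lambda+1$ values, and we fix one. Now apply Lemma \ref{chain}.
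\begin{itemize}
\item The flat tiles split into $O(L)$ families according to $\lfloor\log_{2}w\rfloor$.
\item If $\#\sN=1$, the tilted tiles contain no related pair, since equal areas and equal heights imply equal widths.
\item If $\gamma$ is thick and $\alpha\neq\beta$, then $\cQ_{\gamma}$ contains no tilted tile, by our assignment.
\item If $\gamma$ is thick and $\alpha=\beta$, number the shapes of $S$ on each line $j+k=n$ by integers at most $A$, and split the tilted tiles according to this number.
\end{itemize}
This proves the claim.

Since $\cQ$ is $i$-separated and satisfies (R3), no two tiles in one of these families overlap in the index $i$. We now use \eqref{lower}, Lemma \ref{bessel} and the Cauchy-Schwarz inequality to obtain
\[
\epsilon_{i}\|\cQ\|\lessapprox\sum_{\gamma}\|g^{i}_{\gamma}\|_{2}\,(A\|\cQ_{\gamma}\|)^{1/2}\leq A^{1/2}\Big(\sum_{\gamma}\|g^{i}_{\gamma}\|_{2}^{2}\Big)^{1/2}\Big(\sum_{\gamma}\|\cQ_{\gamma}\|\Big)^{1/2}.
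\]
Each tile belongs to at most $(\lambda+1)^{2}$ of the families $\cQ_{\gamma}$. By Proposition \ref{chirps}(a), the right side is $\lessapprox A^{1/2}\|f_{i}\|_{2}\|\cQ\|^{1/2}$. This is \eqref{keyest}, and Proposition \ref{key} is proved.

By Sections 4 and 3, the proofs of Theorems \ref{general}, \ref{main} and \ref{pseudo} and of Corollary \ref{summable} are complete.

\begin{thebibliography}{99}

\bibitem{BM} C. Benea and C. Muscalu, \emph{Multiple vector-valued inequalities via the helicoidal method}, Anal. PDE \textbf{9} (2016), 1931--1988.

\bibitem{DL1} W. Dai and G. Lu, \emph{$L^{p}$ estimates for multi-linear and multi-parameter pseudo-differential operators}, arXiv:1308.4062.

\bibitem{DL2} W. Dai and G. Lu, \emph{$L^{p}$ estimates for bilinear and multiparameter Hilbert transforms}, Anal. PDE \textbf{8} (2015), 675--712.

\bibitem{DT} C. Demeter and C. Thiele, \emph{On the two-dimensional bilinear Hilbert transform}, Amer. J. Math. \textbf{132} (2010), 201--256.

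\bibitem{F1} C. Fefferman, \emph{On the divergence of multiple Fourier series}, Bull. Amer. Math. Soc. \textbf{77} (1971), 191--195.

\bibitem{F2} C. Fefferman, \emph{Pointwise convergence of Fourier series}, Ann. of Math. \textbf{98} (1973), 551--571.

\bibitem{GN} J. Gilbert and A. Nahmod, \emph{Boundedness of bilinear operators with nonsmooth symbols}, Math. Res. Lett. \textbf{7} (2000), 767--778.

\bibitem{Ho} L. H\"{o}rmander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{LT1} M. Lacey and C. Thiele, \emph{$L^{p}$ estimates on the bilinear Hilbert transform for $2<p<\infty$}, Ann. of Math. \textbf{146} (1997), 693--724.

\bibitem{LT2} M. Lacey and C. Thiele, \emph{On Calder\'{o}n's conjecture}, Ann. of Math. \textbf{149} (1999), 475--496.

\bibitem{MPTT} C. Muscalu, J. Pipher, T. Tao and C. Thiele, \emph{Bi-parameter paraproducts}, Acta Math. \textbf{193} (2004), 269--296.

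\bibitem{MS} C. Muscalu and W. Schlag, \emph{Classical and Multilinear Harmonic Analysis, Vol. II}, Cambridge University Press, 2013.

\bibitem{MTT} C. Muscalu, T. Tao and C. Thiele, \emph{Multi-linear operators given by singular multipliers}, J. Amer. Math. Soc. \textbf{15} (2002), 469--496.

\bibitem{Sa} T. Sanders, \emph{On the Bogolyubov-Ruzsa lemma}, Anal. PDE \textbf{5} (2012), 627--655.

\bibitem{Si} P. Silva, \emph{Vector-valued inequalities for families of bilinear Hilbert transforms and applications to bi-parameter problems}, J. Lond. Math. Soc. \textbf{90} (2014), 695--724.

\bibitem{SS} E. M. Stein and B. Street, \emph{Multi-parameter singular Radon transforms}, Math. Res. Lett. \textbf{18} (2011), 257--277.

\bibitem{Ta} T. Tao, \emph{Cancellation for the multilinear Hilbert transform}, Collect. Math. \textbf{67} (2016), 191--206.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

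\bibitem{Th} C. Thiele, \emph{Wave Packet Analysis}, CBMS Regional Conference Series in Mathematics 105, Amer. Math. Soc., 2006.

\end{thebibliography}

\end{document}
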